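\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Migrating free elastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free elastic flow, Huisken's problem, Willmore flow, rectangular elastica, modulation}
\subjclass[2020]{53E40 (primary), 53A04, 35B27 (secondary)}

\begin{abstract}
We construct closed planar curves that move from the upper half-plane into the lower one under the free elastic flow, staying embedded on the way. This answers a question of Miura and Wheeler, and yields embedded migrating solutions of every length-penalized elastic flow and of the Willmore flow of tori. More generally, we prove that the free elastic flow can undo, approximately and in arbitrarily short time, any embedded curve shortening flow with a positive weight.
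\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Huisken's problem for closed curves in its scale-invariant form.

Fourth-order geometric flows obey no maximum principle, and they can lose properties such as convexity and embeddedness \cite{Bl}. A question of Huisken \cite[p.~118]{MPP} tests how far this failure goes: \emph{can an elastic flow of closed planar curves start in the upper half-plane and later lie entirely in the lower one?}

For open curves with pinned ends, such migration was proved by Kemmochi and Miura \cite{KM} for the length-preserving flow and by Miura \cite{Mi} for the length-penalized flow. Both proofs use an energy barrier to select a limit whose position is determined by the endpoints. The energy of a closed curve, in contrast, says nothing about its position.

Miura and Wheeler \cite[Section 1.2]{MW} raised the same question for the \emph{free} elastic flow, which has no length term and no closed equilibria. They noted that one might expect a negative answer, because this flow tends to inflate curves. Novaga \cite{No} recently proved that migration is indeed impossible if initially $\int ds\int k^2ds\le4\pi^2+8/3$.

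We show that the free elastic flow can nevertheless migrate. Let $\T:=\R/\Z$ and $\lambda\ge0$. A smooth family of immersed curves $\gamma:\T\times[0,\infty)\to\R^2$ is a \emph{$\lambda$-elastic flow} if
\begin{equation}\label{eq:flow}
\langle\partial_t\gamma,\nu\rangle=-2k_{ss}-k^3+\lambda k,
\end{equation}
where $s$ is the arclength, $\nu$ the unit normal and $k$ the signed curvature. Up to reparametrization, this is the $L^2$-gradient flow of $\int(k^2+\lambda)\,ds$. It is called \emph{free} if $\lambda=0$. Let $H_\pm^\circ:=\{x\in\R^2\mid\pm x_2>0\}$.

\begin{theorem}\label{thm:main}
For $\lambda=0$, and also for every $\lambda>0$, there are a $\lambda$-elastic flow $\gamma$ of closed curves and a time $t_1>0$ such that
\[
\gamma(\T,0)\subset H_+^\circ,\qquad\gamma(\T,t_1)\subset H_-^\circ,
\]
and $\gamma(\cdot,t)$ is embedded for all $t\in[0,t_1]$.
\end{theorem}

The case $\lambda=0$ is the essential one. The free flow is the small-scale limit of the penalized flows, so its examples carry over to them. For the same reason they carry over to surfaces.

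\begin{corollary}\label{cor:Willmore}
There is a smooth Willmore flow of embedded tori in $\R^3$, defined for $t\in[0,t_1]$, which starts in $\{x_3>0\}$ and ends in $\{x_3<0\}$.
\end{corollary}

We deduce these statements from the following flexibility theorem.

\begin{theorem}\label{thm:undo}
Let $(\Gamma_a)_{a\in[0,1]}$ be a smooth family of embedded closed curves with $\langle\partial_a\Gamma_a,\nu\rangle=Pk$, where $P$ is any smooth positive function on $\T\times[0,1]$. Let $m\in\mathbf N$ and $\eta>0$. Then there are $t_1\in(0,\eta)$ and a free elastic flow $\gamma$, embedded for $t\in[0,t_1]$, such that, up to reparametrization,
\[
\|\gamma(\cdot,0)-\Gamma_1\|_{C^0}<\eta,\qquad\|\gamma(\cdot,t_1)-\Gamma_0\|_{C^m}<\eta.
\]
\end{theorem}

By Grayson's theorem \cite{Gr}, every embedded closed curve can therefore be reached approximately from an arbitrarily small disc. If the curve has positive curvature, homothetic shrinking shows that the disc may be centered at any enclosed point. Thus inflation can be almost completely one-sided, and a slight retreat of the resulting curve completes the migration.

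The proof has three parts. In Section \ref{sect:modulation} we lay a fine train of rectangular elasticae along a closed curve. The train is under compression, and it moves by a second-order system in which the density of the waves diffuses forward in time and the shape diffuses backward. We prove that every smooth embedded solution of this system is followed by true flows, whose waves disappear at the final time. In Section \ref{sect:final} we solve the system when the final shape is itself a wave train. Hence a very fine train can turn into a coarser one with an unrelated density. In Section \ref{sect:migrating} we repeat this finitely many times in order to prescribe $P$.

The closest earlier construction is that of the symmetric ``jellyfish'' expanders of Andrews and Wheeler \cite{AW}, which are also built from the rectangular elastica and formally correspond to circular solutions of our system. Two-scale expansions of wave trains are classical, and are justified for stable waves in, e.g., \cite{MZ}. Our waves are unstable, and a Carleman estimate takes the place of stability. The use of successively finer corrugations goes back to Nash \cite{Na}.

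\section{Preliminaries}

\subsection{Notation}

We identify $\R^2$ with $\CC$ and write $\gamma_s=e^{i\theta}$, $\nu=i\gamma_s$ and $k=\theta_s$. Set
\[
G[\gamma]:=\langle\gamma_t,\nu\rangle+2k_{ss}+k^3,\qquad F[\gamma]:=-k^2\gamma_s-2k_s\nu .
\]
The free elastic flow is the equation $G=0$, and we have
\begin{equation}\label{eq:force}
F_s=-(2k_{ss}+k^3)\nu .
\end{equation}
We freely use parabolic De Giorgi--Nash--Moser and Schauder theory \cite{LSU,Li,Lu}.

\subsection{Existence of the elastic flow}

\begin{lemma}[{\cite[Theorem 3.2]{DKS}}]\label{lem:DKS}
For $\lambda\ge0$, every smooth immersed closed curve generates a global $\lambda$-elastic flow, unique up to reparametrization.
\end{lemma}

By standard parabolic theory, on compact time intervals the flow depends continuously in $C^\infty$ on the initial curve and on $\lambda$. The integral estimates in \cite{DKS} apply equally to curves that are periodic under a translation. They bound all derivatives of $k$ uniformly in time if the length of a period stays between two positive constants.

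\subsection{Stationary solutions}

Let $2\phi''=-\sin\phi$ with $\phi(0)=\pi/2$ and $\phi'(0)=0$, so that $\phi'^2=\cos\phi$. The \emph{rectangular elastica} is $Z(x):=\int_0^xe^{i\phi}$, with unit normal $n:=iZ'$. It satisfies $F[Z]=-1$, hence is stationary, and
\begin{equation}\label{eq:shape}
|\operatorname{Im}Z|\le2,\qquad\operatorname{Re}Z'=\tfrac14(\operatorname{Im}Z)^2 .
\end{equation}
Set
\[
\varpi:=\int_0^{\pi/2}\frac{d\phi}{\sqrt{\cos\phi}},\qquad d:=\int_0^{\pi/2}\sqrt{\cos\phi}\,d\phi=1.198\ldots,\qquad\beta:=\frac d\varpi .
\]
Then $w(x):=Z(x)-\beta x$ has period $4\varpi$. For functions of $x$, ``periodic'' will refer to this period. The mean of $\sin\phi\cos\phi$ is zero. Integration by parts gives $\int\phi'^4=2\int\phi''^2$ over a period, that is, $\int\cos^2\phi=\frac12\int\sin^2\phi$. Hence
\begin{equation}\label{eq:mobility}
\frac1{4\varpi}\int_0^{4\varpi}\langle V_1+iV_2,n\rangle n\,dx=\frac23V_1+\frac i3V_2\qquad(V_1,V_2\in\R).
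\end{equation}

Let $\cL$ be the linearization of $2k_{ss}+k^3$ at $Z$ in the normal direction. It is a symmetric operator with periodic coefficients and leading term $2\partial_x^4$.

\begin{lemma}\label{lem:Jacobi}
The solutions of $\cL v=0$ are the functions $\langle e+\zeta Z,n\rangle$ with $e,\zeta\in\CC$. The periodic ones form the space $\cN:=\{\langle e,n\rangle\mid e\in\CC\}$. Let $I_j:=4\varpi[j-3,j+3]$. If $v$ is smooth on $\R/4\varpi N\Z$, then
\[
\mathcal D(v)^2:=\sum_{j=1}^N\operatorname{dist}_{H^4(I_j)}(v,\cN)^2\le C\big(\|\cL v\|^2+\|\cL v\|\|v\|\big),
\]
where the norms are those of $L^2$ and $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Similarities preserve stationarity, so the listed functions are solutions. They grow linearly unless $\zeta=0$, and therefore span a space of dimension four. By variation of constants, $v=\langle e_j+\zeta_jZ,n\rangle+v_j$ on $I_j$ with $\|v_j\|_{H^4(I_j)}\le C\|\cL v\|_{L^2(I_j)}$. The difference operator $\Delta v:=v(\cdot+4\varpi)-v$ maps the first term to the periodic function $4d\langle\zeta_j,n\rangle$. Thus $\mathcal D(v)\le C(\|\Delta v\|+\|\cL v\|)$ and $\|\Delta^2v\|\le C\|\cL v\|$. Finally, $\|\Delta v\|^2\le\|v\|\|\Delta^2v\|$.
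\end{proof}

The linear instability of $Z$ is shown in \cite{DGNWW}. We need an orbit that connects $Z$ to a line. Inequality \eqref{eq:graph} below uses a substitution familiar from elastic graphs, cf.\ \cite{DG}.

\begin{lemma}\label{lem:collapse}
There is a free elastic flow $Z_\tau(x)=\beta x+w_\tau(x)$, $\tau\in\R$, consisting of graphs, such that $w_\tau$ is periodic, $w_\tau\to w$ as $\tau\to-\infty$, and $w_\tau\to0$ as $\tau\to\infty$. Both convergences are exponential, with all derivatives.
\end{lemma}

\begin{proof}
We work with curves satisfying $\gamma(-x)=-\gamma(x)$ and $\gamma(2\varpi-x)=2d-\overline{\gamma(x)}$. Let $B$ be the integral of $k^2ds$ over $x\in[0,\varpi]$, so that $B[Z]=d$. If $\theta_1:=\max|\theta|\le\pi/2$, then, since $\theta(\varpi)=0$,
\begin{equation}\label{eq:graph}
\int_0^{\theta_1}\sqrt{\cos\theta}\,d\theta\le\int|k|\sqrt{\cos\theta}\,ds\le\sqrt{Bd}.
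\end{equation}
In particular, $\theta_1=\pi/2$ forces $B\ge d$.

A curve $Z+un$ has these symmetries when $u$ is odd about $0$ and even about $\varpi$. The operator $\cL$ has no kernel on such $u$, because the elements of $\cN$ are even. It is not positive either, since inserting short vertical segments at the inflection points of $Z$ leaves $B$ unchanged.

For $u$ small in $C^3$ we have $\max|\theta|=\theta(0)$, and this equals $\pi/2$ if $u'(0)=0$. By \eqref{eq:graph}, the second variation is thus nonnegative on $\{u'(0)=0\}$. Hence $\cL$ has exactly one negative eigenvalue in this class, and its eigenfunction satisfies $u'(0)\ne0$. The unstable manifold theorem \cite[Chapter 9]{Lu} gives a solution that leaves $Z$ exponentially, with $\theta_1<\pi/2$ and $B<d$.

As $B$ decreases, \eqref{eq:graph} keeps $\theta_1$ away from $\pi/2$ from any given time on. The length of a period is then bounded, so the flow subconverges smoothly to a stationary graph. On the limit, $F$ is constant by \eqref{eq:force}. By symmetry it is horizontal at $x=\varpi$ and normal to the curve at $x=0$. Hence $F=0$ and the limit is the real axis. The linearization there is a negative multiple of $\partial_x^4$ on odd functions, so the convergence is exponential. It remains to parametrize the flow as a normal graph over $Z$ for $\tau\ll0$ and over $\beta x$ for $\tau\gg0$, and to interpolate the parametrizations in between.
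\end{proof}

\section{Modulated rectangular elasticae}\label{sect:modulation}

\subsection{The modulation system}

For immersed curves $c:\T\times[0,T]\to\CC$ with $c_\sigma=re^{i\theta}$, $r>0$, consider
\begin{equation}\label{eq:M}
c_t=r^{-4}(r_\sigma-ir\theta_\sigma)e^{i\theta}=r^{-4}e^{2i\theta}\,\overline{c_{\sigma\sigma}} .
\end{equation}
The normal velocity is $-r^{-2}k$. Differentiating in $\sigma$ gives
\begin{equation}\label{eq:rtheta}
r_t=(r^{-4}r_\sigma)_\sigma+r^{-3}\theta_\sigma^2,\qquad\theta_t=-(r^{-4}\theta_\sigma)_\sigma .
\end{equation}

For $N\in\mathbf N$ we always write $\ep:=(4\varpi N)^{-1}$. A \emph{corrugation} of a smooth embedded curve $\Gamma:\T\to\CC$ is a sequence of smooth closed curves of the form
\[
\gamma_N(\sigma)=\Gamma_N(\sigma)+\mu\ep\beta^{-1}\Gamma'(\sigma)w(\sigma/\ep)+e_N(\sigma),
\]
where $\mu\in[0,1]$ is fixed, $\Gamma_N\to\Gamma$ in $C^\infty$, and $\|\partial_\sigma^je_N\|_\infty=o(\ep^{1-j})$ for $j=0,1,2$.

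\begin{proposition}\label{prop:shadow}
Let $c$ be a smooth solution of \eqref{eq:M} on $\T\times[0,T]$ consisting of embedded curves, and let $m\in\mathbf N$. For all large $N$ there are embedded free elastic flows on time intervals of length $O(\ep^2)$, whose initial curves form a corrugation of $c(\cdot,0)$ and whose final curves converge to $c(\cdot,T)$ in $C^m$.
\end{proposition}

\subsection{A Carleman estimate}

We will solve linear equations without imposing initial or final conditions. This rests on the following weighted estimate, of the kind used for backward uniqueness \cite{LP}. Here $\|\cdot\|$ is the spatial $L^2$-norm.

\begin{lemma}\label{lem:Carleman}
For each $C_0$ there are $\delta_0,C>0$ with the following property. Let $\ep>0$, let $\mathcal A$ be a time-independent symmetric differential operator on a circle $X$, and let $J$ be an open interval of length at most $C_0\ep^{-2}$. Let $a(x,t)$ satisfy $C_0^{-1}\le a\le C_0$ and $|a_t|\le C_0\ep^2$. If $v\in C_c^\infty(X\times J)$ and, at each time,
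\[
\|g\|^2\le C_0\big(\ep^2\|\mathcal Av\|\|v\|+\ep^4\|v\|^2\big)+\delta_0\big(\|\mathcal Av\|^2+\|v_t\|^2\big),
\]
then $\ep^2\|v\|_{L^2(X\times J)}\le C\|-av_t+\mathcal Av+g\|_{L^2(X\times J)}$.
\end{lemma}

\begin{proof}
Rescaling $t$, $\mathcal A$ and $g$, we may assume that $\ep=1$ and $J\subset(0,C_0)$. Let $\psi=e^{St}$ with $S$ large, $W=e^\psi v$ and $U=(a\psi'+\mathcal A)W$. By the symmetry of $\mathcal A$,
\[
\iint a^{-1}e^{2\psi}|-av_t+\mathcal Av|^2=\iint\big(a|W_t|^2+a^{-1}|U|^2+(a\psi')_t|W|^2\big)=:E .
\]
We have $(a\psi')_t\ge S\psi'/(2C_0)$ and $\psi'\ge S$. Hence
\[
\int\big(\|\mathcal AW\|\|W\|+\|W\|^2\big)dt\le\int\big(\|U\|\|W\|+C\psi'\|W\|^2\big)dt\le CE/S .
\]
Also $\int e^{2\psi}(\|\mathcal Av\|^2+\|v_t\|^2)\,dt\le C(S)E$. The term $g$ is therefore absorbed if we take first $S$ large and then $\delta_0$ small.
\end{proof}

\subsection{From the modulation system to the elastic flow}

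\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Shift time so that $c$ is defined on $[-T,0]$. We construct a flow $\gamma(x,t)$ with $x\in\R/4\varpi N\Z$, and dilate it by $\ep/\beta$ at the end. The slow variables are
\[
\sigma=\ep x,\qquad\bar t=3\ep^2t/\beta .
\]

\emph{Step 1: The slow expansion.}
For the moment let $c(\sigma,\bar t)$ be any family of immersions, and put
\begin{equation}\label{eq:ansatz}
\gamma=\beta\ep^{-1}c+c_\sigma(w+un),\qquad u=\sum_{j\ge1}\ep^ju_j(x,\sigma,\bar t),
\end{equation}
with $u_j$ periodic in $x$. Since $\gamma_x=c_\sigma Z'+O(\ep)$, the formal expansion of $G[\gamma]$ starts at order $\ep$. Its $j$-th coefficient is $r^{-3}\cL u_j$ plus terms depending on $c,u_1,\dots,u_{j-1}$. Thus there are unique $u_j\perp\cN$ for which $G[\gamma]=\sum_{j\ge1}\ep^jG_j[c]$ with $G_j[c]\in\cN$. Both $u_j$ and $G_j[c]$ are smooth functions of a finite jet of $c$.

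To find $G_1$, use $G\nu|\gamma_x|=\langle\gamma_t,\nu\rangle\nu|\gamma_x|-\partial_xF$ and $F=-r^{-2}e^{i\theta}+O(\ep)$, and average the coefficient of $\ep$ over a period. If $c_{\bar t}=(V_1+iV_2)e^{i\theta}$, then by \eqref{eq:mobility} the average is
\[
r(2V_1+iV_2)e^{i\theta}+\partial_\sigma(r^{-2}e^{i\theta}).
\]
Hence, up to an invertible matrix factor, $G_1[c]=0$ is the system \eqref{eq:M}.

Now let $c$ be the given solution, and replace it in \eqref{eq:ansatz} by $c^\ep=c+\sum_{j\ge1}\ep^je^{i\theta}h_j$. The expansion of $G$ vanishes if the $h_j$ successively solve real-linear equations
\[
r^4\partial_{\bar t}h_j-\partial_\sigma^2\overline{h_j}+B_1\partial_\sigma h_j+B_0h_j=f_j
\]
with smooth coefficients and known smooth $f_j$. Extend these data to a larger time interval. Lemma \ref{lem:Carleman}, with $\ep=1$ and $\mathcal Ah=-\bar h_{\sigma\sigma}$, applies to the adjoint operator. By duality there is a solution in $L^2$. Its real and imaginary parts solve a forward and a backward heat equation, coupled only in lower order. So it is smooth in the interior.

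By Borel's lemma we obtain smooth $c^\ep$ and $u^\ep$ whose curve \eqref{eq:ansatz}, denoted by $\gamma^{\rm sl}$, satisfies $G[\gamma^{\rm sl}]=O(\ep^\infty)$ with all derivatives. We extend $c$ and $c^\ep$ smoothly to small $\bar t>0$.

\emph{Step 2: Disappearance of the waves.}
Let $z(\sigma):=c_\sigma(\sigma,0)$ and $\tau:=|z|^{-4}t$, and let $n_\tau$ be the unit normal of $Z_\tau$. Take a cutoff $\chi(\tau)$ equal to $1$ for $\tau\le-1$ and to $0$ for $\tau\ge0$. Set
\[
\tilde\gamma:=\beta\ep^{-1}c^\ep+z(w_\tau+vn_\tau)+\chi\big(c^\ep_\sigma(w+u^\ep n)-zw\big),\qquad v=\sum_{j=1}^{j_0}\ep^jv_j(x,\sigma,\tau).
\]
Expand $G[\tilde\gamma]$ in $\ep$ at fixed $(x,\sigma,\tau)$. The term of order zero vanishes by Lemma \ref{lem:collapse}. The term of order $j$ vanishes if
\begin{equation}\label{eq:layer}
(\partial_\tau+\cL^\tau)v_j=g_j,
\end{equation}
where $\partial_\tau+\cL^\tau$ is the linearization of $G$ along $Z_\tau$, and $g_j$ is determined by the earlier terms. Here $\sigma$ is only a parameter. We claim that there are solutions, periodic in $x$, such that, with all derivatives,
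\begin{enumerate}
\item $v_j$ decays exponentially as $\tau\to-\infty$,
\item as $\tau\to\infty$, $v_j$ grows at most polynomially and $\partial_xv_j$ decays exponentially.
\end{enumerate}

Assume this for the earlier terms. Then $g_j$ satisfies (i), because $\tilde\gamma-\gamma^{\rm sl}=z(w_\tau-w+vn_\tau)$ for $\tau\le-1$. It satisfies (ii), because for $\tau\ge0$ the variable $x$ enters only through $w_\tau$, $n_\tau$ and $v$.

For small $\kappa>0$, the operator $\partial_\tau+\cL$ is invertible between H\"older spaces of periodic functions of size $O(e^{\kappa\tau})$ on $\R$, since $-\kappa$ is not an eigenvalue of $\cL$. By perturbation, \eqref{eq:layer} has a solution satisfying (i) on some interval $(-\infty,\tau_0]$. We continue it forward. As $\tau\to\infty$, the coefficients of $\cL^\tau-2\beta^{-4}\partial_x^4$ decay exponentially. Energy estimates then give polynomial growth of $v_j$, and, with Poincar\'e's inequality, exponential decay of $\partial_xv_j$. This proves the claim.

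Let $t_\pm:=\pm M|\log\ep|$. By (i) and (ii) for $j\le m$, we can fix $M$ \emph{independently of $j_0$} so that $\tilde\gamma-\gamma^{\rm sl}=O(\ep^2)$ in $C^{10}$ for $t\le t_-$, and
\begin{equation}\label{eq:end}
\ep\beta^{-1}\tilde\gamma(\cdot/\ep,t_+)\to c(\cdot,0)\quad\text{in }C^m(\T).
\end{equation}
On the whole interval $-\beta T/(3\ep^2)\le t\le t_+$ we have $G[\tilde\gamma]=O(\ep^{j_0})$ with all derivatives.

\emph{Step 3: A right inverse of the linearization.}
Let $\tilde\nu$ be the normal of $\tilde\gamma$, and let $\cP$ be the linearization of $u\mapsto r^3G[\tilde\gamma+ru\tilde\nu]$ at $0$. On $J:=(-\beta T/(3\ep^2),t_-)$ we have
\[
\cP=r^4\partial_t+\cL+\ep\cL_1+\ep^2\cL_2 .
\]
Here $\cL_1$ and $\cL_2$ are operators in $x$ of order at most four, with coefficients bounded in $C^5$. The coefficients of $\cL_1$ are smooth functions of $(x,\sigma,\bar t)$, periodic in $x$.

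We claim that $\cL_1\cN\perp\cN$ when $\sigma$ and $\bar t$ are frozen. By translation invariance, $\cP(\langle e,\tilde\nu\rangle/r)=O(\ep^{j_0})$ for $e\in\CC$. We have $\langle e,\tilde\nu\rangle/r=\langle h,n\rangle+\ep u'+O(\ep^2)$ with $h=e/c_\sigma$ and $u'$ periodic. The terms of order $\ep$ give, with frozen slow variables,
\[
\cL_1\langle h,n\rangle=-\cL u'-\cL\big(x\langle h_\sigma,n\rangle\big)=\cL\big(\beta^{-1}\langle h_\sigma w,n\rangle-u'\big),
\]
where we used Lemma \ref{lem:Jacobi}. The right side is orthogonal to $\cN$, as claimed.

The frozen adjoint thus also satisfies $\cL_1^*\cN\perp\cN$. Let $n_1,n_2$ be a basis of $\cN$, orthonormal over a period. Choose smooth periodic $\xi_j(x,\sigma,\bar t)$ with $\cL\xi_j=-\cL_1^*n_j$. Choose $\zeta\in C_c^\infty(-4\varpi,4\varpi)$ whose translates by $4\varpi\Z$ sum to $1$, and define
\[
\mathcal Cv(x):=\sum_{j=1}^2\xi_j(x,\ep x,\bar t)\int\zeta(x-x')n_j(x')v(x')\,dx' .
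\]
Then $\mathcal Cn_j=\xi_j$. So the finite-range operator $\cL\mathcal C+\cL_1^*$ maps $n_j$ to $O(\ep)$, and hence
\[
\|(\cL\mathcal C+\cL_1^*)v\|\le C\big(\mathcal D(v)+\ep\|v\|_{H^4}\big).
\]
It follows that $\cP^*(1+\ep\mathcal C)v=-r^4v_t+\cL v+g$, where
\[
\|g\|\le C\ep\big(\mathcal D(v)+\|v_t\|\big)+C\ep^2\big(\|\cL v\|+\|v\|\big).
\]
For small $\ep$, the operator $1+\ep\mathcal C$ is a bijection of the test functions. Lemmas \ref{lem:Jacobi} and \ref{lem:Carleman} therefore give $\|\varphi\|_{L^2}\le C\ep^{-2}\|\cP^*\varphi\|_{L^2}$ for every test function $\varphi$. By duality, $\cP$ has a right inverse on $L^2$ of norm at most $C\ep^{-2}$.

Shorten $J$ by $1$ at both ends. The space-time domain has area $O(\ep^{-3})$. Extending the data and using interior estimates on unit cylinders, we obtain on the shortened interval a right inverse $C^{\alpha,\alpha/4}\to C^{4+\alpha,1+\alpha/4}$ of norm at most $C\ep^{-4}$.

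\emph{Step 4: The exact solution.}
The nonlinear remainder of $G[\tilde\gamma+ru\tilde\nu]$ is quadratic in these H\"older norms. For $j_0>8$, the contraction principle gives an exact solution with $u=O(\ep^{j_0-4})$ up to time $t_--1$. Continue it by the initial value problem. While $u$ is small, on each unit time interval its norm is multiplied by at most a constant independent of $j_0$, up to an error $O(\ep^{j_0})$. Hence $u=O(\ep^{j_0-4-CM})$ up to time $t_+$. By interior regularity, the same bound holds for each derivative at $t_+$.

Take $j_0$ large and dilate by $\ep/\beta$. The time interval now has length $O(\ep^2)$. By \eqref{eq:ansatz} the initial curves form a corrugation with $\mu=1$, and by \eqref{eq:end} the final curves converge as required.

It remains to check embeddedness, which we do before dilating. Since $c^\ep$ is embedded, the term $\beta\ep^{-1}c^\ep$ separates parameters $x$ whose distance exceeds a fixed constant. On intervals of bounded length, the curve is $C^1$-close to a similar copy of an arc of some $Z_\tau$ with $\tau\in[-\infty,\infty]$. These arcs form a compact family of embedded arcs.
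\end{proof}

\section{The modulation system with corrugated final data}\label{sect:final}

\subsection{Evolution equations}

For a solution of \eqref{eq:rtheta}, set
\[
\rho:=r^{-1},\qquad D:=\rho^2\partial_\sigma=\rho\,\partial_s,\qquad K:=D\theta=\rho k,\qquad b:=D\log\rho,
\]
and let
\[
\square f:=-f_t-(r^{-4}f_\sigma)_\sigma=-f_t-D^2f-2bDf .
\]
This is a heat operator in reversed time, and $\square(fg)=f\square g+g\square f-2Df\,Dg$. Equation \eqref{eq:M} reads $c_t=-D^2c$. From $(\log\rho)_t=Db+b^2-K^2$ and $[\partial_t,D]=2(\log\rho)_tD$ we obtain
\begin{equation}\label{eq:K}
\square\theta=0,\qquad\square K=2(K^2-b^2)K .
\end{equation}
A function $\chi$ on the plane, evaluated along $c$, satisfies
\begin{equation}\label{eq:chi}
(\partial_t+D^2)\chi=\rho^2\nabla^2\chi(c_s,c_s),\qquad\square\chi=-2bD\chi-\rho^2\nabla^2\chi(c_s,c_s).
\end{equation}
For $q\in\R$, integration by parts gives
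\begin{equation}\label{eq:int}
-\frac d{dt}\int fr^q\,d\sigma=\int\Big(\square f+\big(q(q-1)b^2-qK^2\big)f\Big)r^q\,d\sigma .
\end{equation}
The length $\int r\,d\sigma$ and $\min r$ are nondecreasing. The maximum principle also gives
\begin{equation}\label{eq:max}
\frac d{dt}\log\max r\le\|K\|_\infty^2,\qquad-\frac d{dt}\|K\|_\infty\le2\|K\|_\infty^3 .
\end{equation}

\begin{remark}\label{rem:bootstrap}
Suppose that $r(\cdot,0)$ is smooth and that $c(\cdot,T)$ is a reparametrization of a given smooth curve. Suppose also that $r$ is bounded above and below, and that $\|K\|_\infty^2\in L^p(0,T)$ for some $p>1$. Then all derivatives of $r$ and $\theta$ are bounded in terms of these data. Indeed, $r$ is H\"older continuous by the De Giorgi--Nash theorem. The final value of $\theta$ is a smooth function of $\int_0^\sigma r(\cdot,T)$, so it has one more derivative than $r$. Schauder estimates, applied alternately to the two equations in \eqref{eq:rtheta}, gain one derivative in each round.
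\end{remark}

A \emph{crosscut} of a tubular neighborhood of a closed curve is a straight segment in it that joins the two boundary components.

\begin{lemma}\label{lem:Sturm}
Suppose that a smooth solution of \eqref{eq:M} stays in the interior of such a neighborhood for $t\in[t',t'']$. If $c(\cdot,t'')$ meets a crosscut exactly once, transversally, then so does $c(\cdot,t)$ for $t\in[t',t'']$, and it crosses in the same direction.
\end{lemma}

\begin{proof}
Lift to the universal cover of the neighborhood. Take a smooth function $h$ that vanishes only on one lift of the crosscut, and is affine and nonconstant near it. By \eqref{eq:chi}, along $c$ we have $h_t+D^2h=fh$ with $f$ smooth. By \cite{An}, the number of zeros of $h$ does not increase as $t$ decreases, and it drops at a multiple zero. It cannot drop below one, since $h$ has opposite signs at the two ends.
\end{proof}

\subsection{Existence}

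Let $\mathcal G_\Lambda$ be the set of smooth embedded curves $\Gamma:\T\to\CC$ with reach at least $\Lambda^{-1}$ and with $\Lambda^{-1}\le|\Gamma'|\le\Lambda$. The point of the next result is that $T_0$ does not depend on $N$, although the curvature of $\gamma_N$ may be of order $N$.

\begin{proposition}\label{prop:final}
For each $\Lambda>1$ there are $T_0,C>0$ with the following property. Let $(\gamma_N)$ be a corrugation of $\Gamma\in\mathcal G_\Lambda$. Let $r_0\in C^\infty(\T)$ satisfy $\Lambda^{-1}\le r_0\le\Lambda$, and let $T\in(0,T_0]$ and $\sigma_0\in\T$. Then for all large $N$ there are $l\in[C^{-1},C]$ and a smooth embedded solution $c$ of \eqref{eq:M} on $[0,T]$ such that
\begin{enumerate}
\item $r(\cdot,0)=r_0$, and $c(\cdot,T)$ is a reparametrization of $l\gamma_N$ with $c(0,T)=l\gamma_N(\sigma_0)$,
\item $C^{-1}\le r\le C$ and $\int_0^T\|K\|_\infty^2\,dt\le C$,
\item for $t\le T-\ep$ we have $K^2\le C(T-t)^{-1/2}$, and $c(\cdot,t)$ is a normal graph over $l\Gamma_N$ of height at most $C(T-t)$ and slope at most $C(T-t)^{1/4}$.
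\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta>0$ be small, to be fixed in terms of $\Lambda$, and set
\[
T_0:=\delta^3,\qquad M:=\delta^{-200},\qquad t_*:=T-M\ep^2 .
\]
In Steps 1--5 we consider any smooth solution that satisfies (i) for some $l>0$, together with
\begin{equation}\label{eq:boot}
r\le2\Lambda\quad\text{for }t\le t_* .
\end{equation}
We prove the remaining assertions, and show that \eqref{eq:boot} is strict. Until $\delta$ is fixed, constants $C$ depend only on $\Lambda$. The symbol $o(1)$ refers to $N\to\infty$. All estimates are uniform when $\gamma_N$ is replaced by $\Gamma_N+\mu_1(\gamma_N-\Gamma_N)$ with $\mu_1\in[0,1]$.

\emph{Step 1: Height bounds.}
Monotonicity of $\min r$ and of the length gives $\rho\le\Lambda$ and $l\ge C^{-1}$. Let $y$ be the signed distance to $l\Gamma_N$. By \eqref{eq:chi} and the maximum principle,
\begin{equation}\label{eq:height}
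|y|\le Cl\ep+C(T-t).
\end{equation}
Thus $c(\cdot,t_*)$ winds around a thin tube about $l\Gamma_N$, and its length is at least $l/C$. By \eqref{eq:boot} we get $l\le C$.

Extend $h:=l|\Gamma'|/\beta$ to the tube, constantly along normals. Applying the maximum principle to $\pm y-2\ep h$ and using \eqref{eq:shape}, we obtain
\begin{equation}\label{eq:sharp}
|y|\le2\ep h+o(\ep)\quad\text{for }t\in[t_*,T].
\end{equation}

In Steps 2--4 we work on $[t_*,T]$ near a point $l\Gamma_N(\sigma_*)$ with $\sigma_*\in N^{-1}\Z$. We divide $c$ and $\sigma$ by $\ep h(\sigma_*)$, and $t$ by its square. This preserves \eqref{eq:M} and $r$, and the time interval gets a length comparable to $M$. Let $(X,Y)$ be Cartesian coordinates at this point, with the $X$-axis tangent to $l\Gamma_N$. On bounded sets, $|Y|\le2+o(1)$ by \eqref{eq:sharp}, and the final curve is $o(1)$-close in $C^2$ to $Z^\mu(x):=\beta x+\mu w(x)$.

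\emph{Step 2: The tangents lie locally in a cone.}
Call a line \emph{simple} if $Z^\mu$ meets it exactly once, transversally. Let $0<\alpha\le\alpha_*:=\arctan\frac34$, and note that $\alpha_*>\pi/5$. Along $Z^\mu$, the derivative of $X-Y\tan\alpha$ is
\[
(1-\mu)\beta+\mu(\cos\phi-\tan\alpha\sin\phi).
\]
It is nonpositive only on intervals centered at points of $4\varpi\Z$, and its negative part is largest for $\mu=1$. By \eqref{eq:shape}, on these intervals the distance of $X-Y\tan\alpha$ from $4d\Z$ is at most
\[
\max_{Y\ge0}\big(Y\tan\alpha-\tfrac1{12}Y^3\big)=\tfrac43\tan^{3/2}\alpha .
\]

Take a point $z_0=(X_0,Y_0)$ with $|Y_0|\le2$, and put $\xi:=\operatorname{dist}(X_0,4d\Z)\in[0,2d]$. Let $\ell_\alpha^\pm$ be the level line of $X\mp Y\tan\alpha$ through $z_0$, and let
\[
\Phi(\alpha):=2\tan\alpha+\tfrac43\tan^{3/2}\alpha .
\]
We have shown that $\ell^+_\alpha$ is simple if $\Phi(\alpha)<\xi$. By symmetry, $\ell^-_\alpha$ is simple if $\Phi(\alpha)<2d-\xi$. The function $\Phi$ is convex, $\Phi(0)=0$, and
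\[
\Phi(\alpha_*)=\tfrac12(3+\sqrt3)<2.37<2d .
\]
If $0<\xi<2d$, then $\ell^+_\alpha$ and $\ell^-_{\alpha_*-\alpha}$ are therefore simple for $\alpha=\alpha_*\xi/(2d)$. If $\xi=0$, all the lines $\ell^-_\alpha$ are simple, and if $\xi=2d$, all the lines $\ell^+_\alpha$ are. In every case there are two simple lines through $z_0$ whose rightward normals make an angle greater than $\pi/5$.

Simplicity is stable under small changes of the line and under $C^1$-small changes of the curve. By compactness and Lemma \ref{lem:Sturm}, there are absolute constants $R_0>0$ and $\theta_*<2\pi/5$ such that, for each $z_0$ as above, there is a constant $\theta_0$ with
\begin{equation}\label{eq:cone}
|\theta-\theta_0|\le\theta_*,\qquad|\theta|\le\tfrac\pi2+\alpha_*\qquad\text{in }B_{R_0}(z_0)\text{ for }t\in[t_*,T].
\end{equation}
Each line that meets this disc and is parallel to one of the two lines is crossed only once. Hence the length of the curve in the disc is at most $C$, and the curve is embedded.

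\emph{Step 3: A curvature bound.}
In $B_{R_0}(z_0)$ let $\varphi:=\cos\frac54(\theta-\theta_0)$, which is bounded below by \eqref{eq:cone}. Put $f:=K^4\varphi^{-3}$ and $g:=D\log|K/\varphi|$. By \eqref{eq:K},
\[
\square f=f\big(8(K^2-b^2)-\tfrac{75}{16}K^2-12g^2\big).
\]
For $q=10/3$ this gives
\[
\square f+\big(q(q-1)b^2-qK^2\big)f=-f\big(\tfrac1{48}K^2+\tfrac29b^2+12g^2\big).
\]
Let $\chi$ be a cutoff for the disc. We use \eqref{eq:chi}, \eqref{eq:int}, $|Df|\le Cf(|g|+|K|)$ and Young's inequality to obtain
\begin{align*}
-\frac d{dt}\int f\chi^6r^{10/3}d\sigma&\le\int f\big(C\rho^2\chi^4-\tfrac1{96}K^2\chi^6\big)r^{10/3}d\sigma\\
&\le C\int_{B_{R_0}(z_0)}\rho^{11/3}ds\le C .
\end{align*}
At time $T$ the integral is at most $C\int\chi^6k^4\rho^{5/3}ds\le C$. Hence
\begin{equation}\label{eq:L4}
\int_{B_{R_0/2}(z_0)}K^4r^2d\sigma\le CM\quad\text{on }[t_*,T].
\end{equation}

Now take norms with respect to $r^2d\sigma$, for which $D$ is the arclength derivative. Let $p\ge4$ and $W:=\chi|K|^{p/2}$, with $\chi$ supported in $B_{R_0/2}(z_0)$. Apply \eqref{eq:int} with $q=2$ to $W^2$. The term $-2(p-1)b^2W^2$ absorbs the cutoff term containing $b$, so
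\[
-\frac d{dt}\|W\|_2^2+\|DW\|_2^2\le2p\int K^2W^2+C\|\chi\|_{C^2}^2\int_{\operatorname{supp}\chi}|K|^p .
\]
By \eqref{eq:L4} and $\|W\|_\infty^2\le2\|W\|_2\|DW\|_2$, the first term on the right is at most $\frac12\|DW\|_2^2+Cp^2M\|W\|_2^2$. At time $T$, the integral of $|K|^p$ over the disc is at most $C^p$. Moser iteration with $p=4\cdot3^j$, starting from \eqref{eq:L4}, now yields
\begin{equation}\label{eq:Linfty}
|K|\le CM^{C_1}\quad\text{on }[t_*,T],
\end{equation}
where $C_1$ is an absolute constant.

\emph{Step 4: The waves are flat at time $t_*$.}
We claim that $|\theta|\le3\delta$ at time $t_*$ where $|X|\le4d$. Suppose that, say, $\theta>3\delta$ at such a point. Let $\psi:=(\theta-\delta)_+^4$ and $\chi:=\operatorname{sech}(\eta X)$, and set
\[
I(t):=\int\psi\chi^2r^{1/4}d\sigma=\int\psi\chi^2\rho^{3/4}ds,\qquad W:=\chi\rho^{11/8}\sqrt\psi .
\]
Here $\chi$ is cut off outside a large disc, chosen before $N$. By the length bound in Step 2, the resulting errors can be made smaller than any prescribed $e>0$.

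We have $-\square\psi=3(D\sqrt\psi)^2$. For $q=1/4$, both zero-order terms in \eqref{eq:int} contribute positively to $I'$. Young's inequality therefore gives
\[
I'\ge C^{-1}\int W_s^2\,ds-C\eta^2\int W^2ds-e .
\]
On each component of $\{\theta>\delta\}$ we have $Y_s\ge\sin\delta$ by \eqref{eq:cone}. Its length is thus at most $C/\delta$, and Poincar\'e's inequality gives $\delta^2\int W^2ds\le C\int W_s^2ds$. Take $\eta$ to be a small multiple of $\delta$. By H\"older's inequality, $I\le(\int W^2ds)^{3/11}(C/\delta)^{8/11}$. Therefore
\begin{equation}\label{eq:ODE}
I'\ge C^{-1}\delta^{14/3}I^{11/3}-e .
\end{equation}

At time $t_*$, \eqref{eq:boot} and \eqref{eq:L4} give $\int k^4ds\le CM$ on unit discs. Hence $\theta\ge2\delta$ on an arc of length $C^{-1}\delta^{4/3}M^{-1/3}$, and $I(t_*)\ge C^{-1}\delta^{16/3}M^{-1/3}$. For small $e$, \eqref{eq:ODE} forces $I$ to blow up within a time
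\[
C\delta^{-170/9}M^{8/9}=C\delta^{10/3}M .
\]
For small $\delta$ this is shorter than the time interval, a contradiction.

\emph{Step 5: Estimates before $t_*$.}
Return to the original units. Let $\omega$ be the angle between the curve and the level sets of $y$. By Step 4, $|\omega|\le3\delta+o(1)$ at time $t_*$. Through each point of the tube $\{|y|\le CT\}$, draw the two crosscuts that make angles $\pm4\delta$ with the level set there. Along them this angle changes by at most $CT/\delta\le C\delta^2$, so $c(\cdot,t_*)$ crosses each exactly once. By Lemma \ref{lem:Sturm}, for $t\le t_*$ the curve is an embedded normal graph with $|\omega|\le4\delta$.

We next prove an interior estimate in the manner of \cite{EH}. Suppose that $|\theta-\theta_0|\le\delta'\le\frac12$ in $B_R\times[t,t+R^2/2]$. Let $\varphi:=\cos((\theta-\theta_0)/\delta')$, and let $\chi$ be a space-time cutoff vanishing on $\partial B_R$ and at time $t+R^2/2$. At a positive maximum of $\chi|K|/\varphi$, \eqref{eq:K} and \eqref{eq:chi} give
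\[
0\le\Big(2-\frac1{\delta'^2}\Big)K^2-2b^2+\frac C{R\chi}\Big(\frac{|K|}{\delta'}+|b|+\frac1{R\chi}\Big).
\]
Hence $|K|\le C\delta'/R$ at the center of $B_R$ at time $t$.

Apply this with $R=\sqrt{t_*-t}$ and $\delta'=C\delta$. We get $|K|\le C\delta/R$, and so $|y_{ss}|\le C/R$ by \eqref{eq:boot}. Since $y_s=\sin\omega$, interpolation with \eqref{eq:height} gives $\omega^2\le C(\ep+R^2)/R$. A second application now yields
\begin{equation}\label{eq:bulk}
K^2\le C\min\Big\{\frac{\delta^2}{R^2},\frac{\ep+R^2}{R^3}\Big\}.
\end{equation}
For $R^2\le\delta\ep^2M^{-2C_1}$ we also have $|K|\le CM^{C_1}/\ep$, by \eqref{eq:Linfty} and \eqref{eq:max}. Splitting the time integral at this value of $R^2$ and at $R^2=\ep^2/\delta^2$, we find
\[
\int_0^{t_*}\|K\|_\infty^2\,dt\le C\big(\delta+\delta^2|\log\delta|+\sqrt T\big)\le C\delta .
\]
By \eqref{eq:max}, $r\le\Lambda e^{C\delta}<2\Lambda$ on $[0,t_*]$. We now fix $\delta$. Assertions (ii) and (iii) follow from \eqref{eq:max}, \eqref{eq:height}, \eqref{eq:Linfty}, \eqref{eq:bulk} and the bound for $\omega$.

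\emph{Step 6: Degree argument.}
Fix a large $N$, and let $\mu_1,\mu_2,\mu_3\in[0,1]$. Let $\Theta$ be the tangential angle of $\Gamma_N+\mu_1(\gamma_N-\Gamma_N)$, as a function of the normalized arclength measured from $\sigma_0$. Given a positive $\tilde r\in C^{1/2,1/4}(\T\times[0,T])$, put $A:=\mu_3\tilde r^{-4}+1-\mu_3$. Solve in turn the linear problems
\begin{align*}
\theta_t&=-(A\theta_\sigma)_\sigma,&\theta(\sigma,T)&=\Theta\Big(\textstyle\int_0^\sigma\tilde r(\cdot,T)\big/\int_0^1\tilde r(\cdot,T)\Big),\\
r_t&=(Ar_\sigma)_\sigma+\mu_2A\theta_\sigma^2r,&r(\cdot,0)&=r_0 .
\end{align*}
By Schauder estimates in divergence form, $\tilde r\mapsto r$ is a continuous family of compact maps on the closure of
\[
\mathcal O:=\big\{\tilde r\ \big|\ \tilde r>(2\Lambda)^{-1},\ \ \tilde r<2\Lambda\text{ for }t\le t_*,\ \ \|\tilde r\|_{C^{1/2,1/4}}<C_N\big\}.
\]
Fixed points are smooth, as in Remark \ref{rem:bootstrap}. When $\mu_2=\mu_3=1$, a fixed point gives a solution of \eqref{eq:M} with (i), for the curve with parameter $\mu_1$. To see this, define $c(\cdot,T)$ by (i) with speed $r(\cdot,T)$, and integrate \eqref{eq:M} in time.

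Starting from $(1,1,1)$, lower $\mu_1$, then $\mu_2$, then $\mu_3$ to zero. In the first stage, Steps 1--5 apply to all fixed points in $\overline{\mathcal O}$. In the second stage, $(r,\sqrt{\mu_2}\,\theta)$ solves \eqref{eq:rtheta} with $|K|\le C$ at time $T$. Then \eqref{eq:max} gives $|K|\le C$ and $\Lambda^{-1}\le r\le\Lambda e^{CT}<2\Lambda$. In the third stage, $\Lambda^{-1}\le r\le\Lambda$.

In each stage, parabolic regularity bounds the H\"older norms of the fixed points. So none lies on $\partial\mathcal O$ if $C_N$ is large. The last map is constant, with value in $\mathcal O$. The Leray--Schauder degree is therefore one, and the first map has a fixed point in $\mathcal O$.
\end{proof}

\section{Construction of migrating elastic flows}\label{sect:migrating}

\subsection{Iterating the corrugation}

Fix $(\Gamma_a)$, $m$ and $\eta$ as in Theorem \ref{thm:undo}. Let $\mathcal V$ be the set of smooth closed curves whose free elastic flow is embedded on some interval $[0,t_1]$, $0<t_1<\eta$, and ends at $C^m$-distance less than $\eta$ from $\Gamma_0$, up to reparametrization. This set is open in $C^\infty$ and contains $\Gamma_0$.

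Call a curve \emph{good} if it has a corrugation with $\gamma_N\in\mathcal V$ for all large $N$. Call a curve \emph{$\Lambda$-accessible} if it is a $C^1$-limit of reparametrizations of good curves in $\mathcal G_\Lambda$, and \emph{accessible} if this holds for some $\Lambda$. The curve $\Gamma_0$ is good, since the constant sequence is a corrugation with $\mu=0$.

\begin{lemma}\label{lem:step}
Let $\Sigma$ be smooth and $\Lambda$-accessible, with $r_0:=|\Sigma'|\in[\Lambda^{-1},\Lambda]$, and let $0<T\le T_0(\Lambda)$. Then there are $l\ge1$ and a smooth solution $c$ of \eqref{eq:M} on $[0,T]$ such that
\begin{enumerate}
\item $r(\cdot,0)=r_0$, and $c(\cdot,T)$ is a reparametrization of $l\Sigma$ with $c(0,T)=l\Sigma(0)$,
\item $l^{-1}c(\cdot,0)$ is a $C^\infty$-limit of good curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:final} to good curves converging to $\Sigma$, with base points converging to $\Sigma(0)$ and with $N_i\to\infty$ sufficiently fast. We obtain solutions $c_i$ and numbers $l_i$ with $l_i^{-1}c_i(\cdot,T)\in\mathcal V$. The family $l_i^{-1}c_i(\sigma,l_i^4t)$ also solves \eqref{eq:M}. By Proposition \ref{prop:shadow} and continuous dependence, $l_i^{-1}c_i(\cdot,0)$ is good.

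Equation \eqref{eq:M} can be written as
\[
c_t=-\tfrac13\partial_\sigma(r^{-3}e^{i\theta})-\tfrac{2i}3r^{-1}Ke^{i\theta}.
\]
By Proposition \ref{prop:final} (ii), the $c_i$ are uniformly Lipschitz in $\sigma$, and $\partial_tc_i$ is bounded in $L^2(0,T;H^{-1})$. Along a subsequence, $l_i\to l$ and $c_i\to c$ uniformly on $\T\times[0,T]$. By Proposition \ref{prop:final} (iii) and parabolic regularity, the convergence is locally smooth on $\T\times[0,T)$. This proves (ii).

The limit satisfies $K^2\le C(T-t)^{-1/2}$, so $r$ is H\"older continuous up to $T$. It is a normal graph over $l\Sigma$ whose height and slope tend to zero as $t\to T$. Thus $c_\sigma$ is continuous up to $T$, and (i) holds. Remark \ref{rem:bootstrap} gives smoothness up to $T$. Finally, $l\ge1$ because the length is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undo}]
Every accessible curve is a uniform limit of curves in $\mathcal V$, so it suffices to show that $\Gamma_1$ is accessible. We will find $a_*>0$, depending only on the family, such that accessibility of $\Gamma_{a_0}$ implies that of $\Gamma_{a_0+a'}$ whenever $0<a'\le\min\{a_*,1-a_0\}$.

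Extend $\sqrt P$ to a smooth positive function $p(z,a)$ on $\CC\times[0,1]$, constant for large $|z|$. Let $Q$ be the maximum of $|pk|$ over the family. Put $h:=a'/j_1$ with $j_1$ a large integer, $a_j:=a_0+jh$ and $\Sigma_0:=\Gamma_{a_0}$. Below, constants depend only on the family and on $p$.

\emph{Step 1: One stage.}
Suppose that $\Sigma_j$ is smooth and accessible, is $C^1$-close to $\Gamma_{a_j}$, and satisfies
\[
Q_j:=\max_{\Sigma_j}|p(\cdot,a_j)k|\le2Q .
\]
Set $L_j:=\int_{\Sigma_j}p(\cdot,a_j)\,ds$, and parametrize $\Sigma_j$ over $\T$ with speed $r_0=L_j/p(\Sigma_j,a_j)$. Then $\|r_0\|_{C^2}\le C$. Apply Lemma \ref{lem:step} with $T=L_j^2h$, and define
\[
\Sigma(\sigma,a):=l^{-1}c\big(\sigma,T-L_j^2(a-a_j)\big)\quad(a_j\le a\le a_{j+1}),\qquad\Sigma_{j+1}:=\Sigma(\cdot,a_{j+1}).
\]
This family has normal velocity $\tilde p^2k$, where $\tilde p:=L_j/(lr)$, and its curvature satisfies $\tilde pk=L_jK$.

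We have $|K|\le C$ at time $T$. By \eqref{eq:max}, $\|K\|_\infty$ grows by a factor of at most $1+Ch$ during the stage. Comparison with $r_0\pm Ct$ in \eqref{eq:rtheta} gives $r=r_0+O(h)$, and hence $l=1+O(h)$. The De Giorgi--Nash and Schauder estimates give $|r_\sigma|\le C$, so $|c_t|\le C$. Together with Lemma \ref{lem:step} (i), this shows that $\Sigma(\sigma,a)=\Sigma_j(\sigma)+O(h)$. Consequently
\begin{equation}\label{eq:consistent}
\tilde p=(1+O(h))\,p(\Sigma,a),\qquad Q_{j+1}\le(1+Ch)Q_j .
\end{equation}
We choose $a_*$ so that $e^{Ca_*}\le2$. Then the bound $Q_j\le2Q$ persists for $j\le j_1$.

\emph{Step 2: Convergence.}
Let $y(\cdot,a)$ be the signed distance to $\Gamma_a$. On $\Gamma_a$ it satisfies $y_a=p^2\Delta y$. At a maximum of $y$ on $\Sigma(\cdot,a)$ we have $\langle k\nu,\nabla y\rangle\le-\Delta y$. By \eqref{eq:consistent}, the maximum therefore increases at a rate of at most
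\[
y_a-\tilde p^2\Delta y\le C(|y|+h).
\]
The same holds for $-y$. Gronwall's inequality gives $|y|\le Ch$ through all stages.

Since the curvature is bounded, interpolation shows that $\Sigma(\cdot,a)$ is a normal graph over $\Gamma_a$ of slope $O(\sqrt h)$. In particular, its reach is bounded below. By Lemma \ref{lem:step} (ii), $\Sigma_{j+1}$ is $\Lambda_1$-accessible with $\Lambda_1$ independent of $j$ and $h$. For small $h$, the restriction $T\le T_0$ is thus met at every stage, and the induction runs up to $j=j_1$.

As $h\to0$, the curves $\Sigma_{j_1}$ converge to $\Gamma_{a_0+a'}$ in $C^1$, up to reparametrization. This curve is therefore $\Lambda_1$-accessible. Finitely many repetitions lead from $\Gamma_0$ to $\Gamma_1$.
\end{proof}

\subsection{Migration}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\lambda=0$. Let $\Gamma_0$ be the ellipse $4x_1^2+(x_2+1)^2=1$, oriented counterclockwise. It lies in $\{x_2\le0\}$ and touches the axis only at the origin. There $\nu=(0,-1)$, $k=4$ and $k_{ss}=-144$, so the normal velocity is $-2k_{ss}-k^3=224>0$. Hence, for some small $t_2>0$ and $\delta\in(0,1)$, the free elastic flow from $\Gamma_0$ is embedded on $[0,t_2]$ and ends in $\{x_2<-2\delta\}$. The same is true for all smooth curves in some $C^m$-neighborhood of $\Gamma_0$.

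Let $z_0:=(0,-\delta)$ and $\Gamma_a:=z_0+e^{-Sa}(\Gamma_0-z_0)$, with $S$ so large that $\Gamma_1\subset\{x_2>-2\delta\}$. The point $z_0$ is enclosed by $\Gamma_0$. So the normal velocity and the curvature of this family are both positive, and Theorem \ref{thm:undo} applies. It gives an embedded flow that starts in $\{x_2>-2\delta\}$ and enters the above neighborhood. After a further time $t_2$, the flow lies in $\{x_2<-2\delta\}$. A vertical translation finishes the case $\lambda=0$.

By continuous dependence, the same initial curve works for all small $\lambda'>0$. If $\gamma$ is a $\lambda'$-elastic flow, then $l\gamma(\cdot,t/l^4)$ is a $(\lambda'/l^2)$-elastic flow. This gives every $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Willmore}]
Up to a constant factor, the Willmore flow has normal velocity $-(\Delta H+|A^\circ|^2H)$, where $H$ is the sum of the principal curvatures. Place a curve in the $(x_1,x_3)$-plane and rotate it about the vertical line $x_1=-R$. The principal curvatures are $k$ and $-\nu_1/(R+x_1)$. The Willmore flow thus reduces to a fourth-order parabolic equation for the profile curve, which depends smoothly on $1/R$. At $1/R=0$ it is the free elastic flow at half speed. The assertion follows for large $R$ from Theorem \ref{thm:main} with $\lambda=0$ and continuous dependence on $1/R$.
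\end{proof}

\begin{remark}
Our initial curves are smooth, but they oscillate on many scales and have very large energy, in agreement with \cite{No}. The proof gives no explicit bound for the least value of $\int ds\int k^2ds$ that allows migration.
\end{remark}

\begin{remark}
We do not claim that the flows remain in $H_-^\circ$ for all later times. In particular, our construction does not decide the related question in \cite{MW} of whether the center of mass of a free elastic flow can diverge to infinity.
\end{remark}

\end{document}
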